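\documentclass[nofootinbib,preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A memristive function that enlarges the basin of the Hénon attractor to the whole phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have shown that a basin of attraction can be enlarged by replacing a parameter of a map with a memristive function. For the Hénon attractor, the best basin reported with this method covers $42\%$ of a reference rectangle. Here we prove that the basin can be made the whole phase space. We keep the same map, memristor model and sigmoid, and we set the lower level of the sigmoid to zero. An escaping orbit then switches off the nonlinearity that drives its escape, and the memristor restores the nonlinearity once the orbit has returned. Every initial condition converges to the attractor, whatever the initial charge. No other lower level, no bounded memristive replacement of another parameter, and no prescribed drift of the parameter has this property. The proof is elementary and uses no simulations.
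\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The memristor is a circuit element whose resistance keeps a record of the charge that has crossed it. It was postulated by Chua \cite{Chua71} and later identified in a nanoscale device \cite{Strukov08}. In discrete time, its voltage $v_n$, current $i_n$ and charge $q_n$ obey
\begin{equation}
v_n=M(q_n)\,i_n,\qquad q_{n+1}=q_n+i_n,
\end{equation}
where $M$ is the memristive function. Inserting this element in the Hénon map has been used to produce new kinds of dynamics \cite{Peng20,Rong22}.

Nieto, Capeáns and Sanjuán \cite{Nieto25} gave it a different purpose: to preserve an attractor while enlarging its basin. They replaced a parameter of the Hénon map with a sigmoid function of the charge, tuned to start at the parameter value with the largest basin. In their simulations, the area of the basin inside a rectangle of area $2000$ grew from $21.8$ to $844.3$. We know of no later improvement of this figure.

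Two other lines of work are related. Adaptive control adjusts a parameter by accumulating an error signal \cite{Huberman90,Sinha90}. The theory of rate-induced tipping asks whether an orbit follows a moving attractor when the parameter drifts in a prescribed way. For maps, tracking of stable fixed points is guaranteed at small enough rates \cite{Kiers20}, and in the Hénon map the boundary between tracking and escape can be fractal \cite{Wang26}. Those tracking results do not apply here, because the parameter must cross a bifurcation cascade at a finite rate that depends on the orbit.

In this work we show that a different tuning of the memristor of Ref.~\cite{Nieto25} makes the Hénon attractor attract every orbit. The model and the idea of enlarging a basin with it are due to those authors. Our contributions are the reset mechanism, the proof of global attraction, and the proof that the tuning is the only one of its family that achieves it.

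The paper is organized in the following way. Section~\ref{sec2} describes the method and states the main theorem. Section~\ref{sec3} contains the proof and a comparison with other choices. Section~\ref{sec4} discusses the scope of the result.

\section{The method}\label{sec2}

We write the Hénon map as\footnote{The quadratic term is printed with a plus sign in Ref.~\cite{Nieto25}. We use the standard sign, which is the one that gives the Hénon attractor at $a=1.4$.}
\begin{equation}
\mathcal H(a,b,c):\ \begin{cases}x_{n+1}=1-ax_n^2+cy_n,\\ y_{n+1}=bx_n,\end{cases}
\end{equation}
and we put $\mathcal H=\mathcal H(1.4,0.3,1)$. Hénon \cite{Henon76} showed that $\mathcal H$ maps the convex quadrilateral $Q$ with vertices
\[
(-1.33,\,0.42),\quad(1.32,\,0.133),\quad(1.245,\,-0.14),\quad(-1.06,\,-0.5)
\]
into its interior. This is the only external result that we use. By the Hénon attractor we mean the compact invariant set
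\[
\mathcal C=\bigcap_{n\ge0}\mathcal H^n(Q).
\]

Following Ref.~\cite{Nieto25}, we replace $a$ with a function of the charge $z$:
\begin{equation}\label{mem}
\mathcal H_a:\ \begin{cases}x_{n+1}=1-M(z_n)x_n^2+y_n,\\ y_{n+1}=0.3\,x_n,\\ z_{n+1}=z_n+x_n,\end{cases}
\end{equation}
where
\begin{equation}\label{sig}
M(z)=a_u+\frac{1.4-a_u}{1+e^{-z/\tau}} .
\end{equation}
The basin $\mathcal B(\mathcal C)$ is the set of initial conditions for which the distance from $(x_n,y_n)$ to $\mathcal C$ tends to zero. In Ref.~\cite{Nieto25} its area is measured in $\Omega=[-10,10]\times[-50,50]$, with $z_0=0$ and $\tau=100$. The value $844.3$ is obtained with $a_u=-1.4$, which makes the map linear at the first iteration, since $M(0)=0$.

We choose $a_u=0$ instead, so that the map becomes linear when $z\to-\infty$. The mechanism is the following.
\begin{enumerate}
\item Since $M\ge0$, the coordinate $x$ is bounded above. An orbit can only escape towards $x=-\infty$.
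\item An orbit that starts to do so drives $z$ to large negative values. This switches off the quadratic term, and the remaining linear map pulls the orbit back towards $x=10/7$.
\item The charge then grows, and $M(z_n)$ rises to $1.4$ slowly enough for the orbit to stay trapped.
\end{enumerate}

The precise shape of the sigmoid is not important. We only need a function $M:\mathbb R\to[0,1.4]$ such that
\begin{itemize}
\item[(M1)] $0\le M(z')-M(z)\le0.0035\,(z'-z)$ whenever $z'\ge z$;
\item[(M2)] $M(z)\to1.4$ as $z\to+\infty$;
\item[(M3)] $z^4M(z)\to0$ as $z\to-\infty$.
\end{itemize}
The function (\ref{sig}) with $a_u=0$ has maximum slope $0.35/\tau$, so it qualifies for every $\tau\ge100$.

\begin{theorem}\label{thm}
Let $M$ satisfy (M1)--(M3). The following statements hold for the map (\ref{mem}).
\begin{itemize}
\item[(a)] Every orbit satisfies $-1.3\le x_n\le1.43$ for all large $n$, and $z_n\ge n/450-K$ for some constant $K$ that depends on the orbit. In particular, $M(z_n)\to1.4$.
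\item[(b)] Every orbit converges to $\mathcal C$. That is, $\mathcal B(\mathcal C)=\mathbb R^3$.
\item[(c)] For every $\varepsilon>0$ there are $\delta>0$ and $Z$ with this property: if $(x_0,y_0)$ is within $\delta$ of $\mathcal C$ and $z_0\ge Z$, then $(x_n,y_n)$ is within $\varepsilon$ of $\mathcal C$ and $z_n\ge z_0-20$ for all $n\ge0$.
\end{itemize}
\end{theorem}

Thus, at the same $\tau=100$, the area of the basin in $\Omega$ rises from $844.3$ to its maximum possible value of $2000$. For the sigmoid we have $1.4-M(z)\le1.4e^{-z/\tau}$, so the original Hénon map is recovered exponentially fast.

\section{Analytical results in the memristive Hénon maps}\label{sec3}

Put $a_n=M(z_n)$ and $x_{-1}=y_0/0.3$. Then
\begin{equation}\label{rec}
x_{n+1}=1-a_nx_n^2+0.3\,x_{n-1},\qquad 0\le a_n\le1.4 .
\end{equation}
For any sequences that obey Eq.~(\ref{rec}), we call a time $m$ \emph{regular} if
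\begin{equation}\label{reg}
\begin{gathered}
x_m\ge0,\qquad x_{m-1}\ge-1.3,\\
x_n\le1.43\quad\text{and}\quad a_{n+1}\le a_n+0.0051\quad\text{for all }n\ge m-6 .
\end{gathered}
\end{equation}
For an orbit of (\ref{mem}), the last inequality follows from $x_n\le1.43$ and (M1).

We first show that every orbit reaches a regular time. We then show that, from that time on, the orbit is trapped and the charge grows. Only Lemma~\ref{entry} uses the memristor. Lemmas~\ref{upper}--\ref{drift} hold for all solutions of Eq.~(\ref{rec}). Numerical bounds are rounded in the safe direction and can be checked by hand.

\subsection{Recovery of the escaping orbits}

\begin{lemma}\label{entry}
Under (M1)--(M3), every orbit of (\ref{mem}) has a regular time.
\end{lemma}

\begin{proof}
Since $a_n\ge0$,
\begin{equation}\label{contr}
x_{n+1}-\tfrac{10}{7}\le0.3\left(x_{n-1}-\tfrac{10}{7}\right).
\end{equation}
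As $10/7<1.43$, there is an $n_0\ge0$ such that $x_n\le1.43$ for $n\ge n_0$.

We claim that $x_n\ge0$ infinitely often. Suppose that $x_n<0$ for all $n\ge n_1$, and let
\[
D_n=z_{n_1}-z_n=|x_{n_1}|+\dots+|x_{n-1}| .
\]
If $D_n$ is bounded, then $x_n\to0$, which contradicts Eq.~(\ref{rec}). Hence $D_n\to\infty$. For $n\ge n_1+2$, both $|x_{n-1}|$ and $|x_{n-2}|$ are at most $D_n$, so $|x_n|\le1+1.4D_n^2+0.3D_n$. By (M3),
\[
a_nx_n^2\le M(z_{n_1}-D_n)\,(1+1.4D_n^2+0.3D_n)^2\longrightarrow0 .
\]
Then $x_{n+1}=1+0.3x_{n-1}+o(1)$, and so $x_n\to10/7$. This contradiction proves the claim.

Take $m\ge n_0+6$ with $x_m\ge0$. If $m$ is not regular, then $x_{m-1}=-D$ with $D>1.3$. Equation~(\ref{rec}) gives $a_{m-1}D^2\le1.43-x_m$. Moreover $z_m<z_{m-1}$, so $a_m\le a_{m-1}$ and
\[
a_mx_m^2\le\frac{x_m^2(1.43-x_m)}{1.3^2}\le\frac{4}{27}\,\frac{1.43^3}{1.3^2}<0.26 .
\]
Therefore $x_{m+1}\ge0.74-0.3D$. If $x_{m+1}\ge0$, the time $m+1$ is regular.

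Otherwise $D>2.4>x_m$, so $z_{m+1}<z_{m-1}$ and $a_{m+1}\le a_{m-1}\le1.43/D^2$. Since $|x_{m+1}|<0.3D$, we obtain $x_{m+2}\ge1-0.09\cdot1.43>0$. We can now repeat the argument at the time $m+2$, with $D$ replaced by a number smaller than $0.3D$. A regular time appears after finitely many repetitions.
\end{proof}

\subsection{Trapping and growth of the charge}

The difficulty is that $x$ takes negative values on the attractor, and each of them discharges the memristor. We must show that these losses are always outweighed, for all values of the parameter up to $1.4$. We begin with an upper bound. It is obtained by adding multiples of the equation of motion and completing squares, in the spirit of the auxiliary function method \cite{Tobasco18}. Let
\[
G(\alpha)=1.1343+\frac{0.1793}{\alpha-0.011}+\frac{0.0132}{\alpha-0.021},
\]
and note that $G(1.4)<1.273$.

\begin{lemma}\label{upper}
Suppose that $a_n\ge0.5$, that $x_{n-5}\le1.43$, and that $a_{n-j}\ge a_n-0.0051j$ for $1\le j\le4$. Then
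\begin{equation}\label{G}
x_n+0.107\,x_{n-1}+a_{n-1}x_{n-1}^2\le G(a_n).
\end{equation}
\end{lemma}

\begin{proof}
Take $n=0$. We multiply the equations that define $x_0,x_{-1},x_{-2},x_{-3}$ by $1$, $0.107$, $0.023$, $0.003$ and add them. The left side of Eq.~(\ref{G}) is found to equal
\begin{align*}
1.133+0.0009\,x_{-5}&+\left(0.277\,x_{-2}-0.107\,a_{-2}x_{-2}^2\right)\\
&+\left(0.0291\,x_{-3}-0.023\,a_{-3}x_{-3}^2\right)+\left(0.0069\,x_{-4}-0.003\,a_{-4}x_{-4}^2\right).
\end{align*}
The first two terms add up to at most $1.1343$. Since $px-qx^2\le p^2/(4q)$ for $q>0$, the three brackets are at most $0.1793/a_{-2}$, $0.00921/a_{-3}$ and $0.00397/a_{-4}$. The lower bounds on $a_{-j}$ finish the proof.
\end{proof}

The next lemma is the central estimate. It says that a run of negative values is short and shallow, and that the values just before it have already compensated for it.

\begin{lemma}\label{run}
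Let $m$ be regular and let $x_{m+1}=-t<0$. Then $t\le1.293$ and $x_m\ge t-0.063$. Moreover, there are $\ell\in\{1,2,3\}$ and $j\in\{0,2,4\}$ such that $x_{m+1},\dots,x_{m+\ell}$ lie in $[-1.293,0)$, $x_{m+\ell+1}\ge0$, and
\begin{equation}\label{sum}
x_{m-j}+\dots+x_{m+\ell}\ge0.02 .
\end{equation}
\end{lemma}

\begin{proof}
Take $m=0$ and write $\alpha=a_0$ and $\xi=|x_{-1}|$. Equation~(\ref{rec}) reads
\begin{equation}\label{A}
\alpha x_0^2=1+t+0.3\,x_{-1}.
\end{equation}
By Eq.~(\ref{reg}), this implies
\begin{equation}\label{crude}
1.4\,x_0^2\ge t+0.61,\qquad \alpha\ge\frac{t+0.61}{1.43^2}.
\end{equation}

\emph{Step 1: the case $t\le0.95$.} The inequality $1.4(t+0.1)^2\le t+0.61$ holds at $t=0$ and $t=0.95$, and hence in between by convexity. Thus $x_0\ge t+0.1$, and
\[
x_2\ge1-1.4t^2+0.3(t+0.1)>0 .
\]
The lemma holds with $\ell=1$ and $j=0$.

From now on $t\ge0.95$. We set
\[
d=\sqrt{\frac{1+t}{1.4}},\qquad\lambda=\sqrt{\frac{\alpha}{1.4}}\le1 .
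\]
The values of $d$ at $t=0.95$, $1.2$ and $1.293$ exceed $1.18$, $1.2535$ and $1.2797$, respectively. Equation~(\ref{A}) gives $\lambda x_0=d\sqrt{1+u}$ with $u=3x_{-1}/(14d^2)$. Using $\sqrt{1+u}\ge1-|u|/2-u^2/2$ for $u\ge-1$, we obtain
\begin{equation}\label{low}
x_0\ge\lambda x_0\ge d-k\xi-0.014\,\xi^2 .
\end{equation}
Here we may take $k=0.091$ in general, and $k=0.0855$ if $t\ge1.2$.

\emph{Step 2: the depth of the run.} Suppose that $t\ge1.2$, so that $\alpha>0.88$ by Eq.~(\ref{crude}). Lemma~\ref{upper} gives $x_0\le G(\alpha)+0.107\xi-(\alpha-0.0051)\xi^2$. Combining this with Eq.~(\ref{low}) and maximizing over $\xi$, we get
\[
d\le\Psi(\alpha):=\lambda G(\alpha)+\frac{(0.107\lambda+0.0855)^2}{4\left[\lambda(\alpha-0.0051)-0.014\right]} .
\]

The function $\Psi$ is increasing on $[0.88,1.4]$. Indeed, on this interval $G>1.27$ and $2\alpha|G'|<0.46$, so
\[
(\lambda G)'=\frac{G+2\alpha G'}{2\sqrt{1.4\alpha}}>0.28 .
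\]
In the second term of $\Psi$, the numerator is increasing and smaller than $0.038$. The denominator exceeds $2.7$ and has derivative at most $6$. The derivative of that term is therefore larger than $-0.04$.

Direct evaluation gives $\Psi(1.32)<1.2514$ and $\Psi(1.4)<1.2797$. Since $d>1.2535$, we conclude that
\begin{equation}\label{deep}
t\ge1.2\quad\Longrightarrow\quad\alpha>1.32\quad\text{and}\quad t<1.293 .
\end{equation}

\emph{Step 3: the length of the run.} For $0.95\le t\le1.2$ we have $1.4(t-0.063)^2\le t+0.61$, so $x_0\ge t-0.063$ by Eq.~(\ref{crude}).

For $t\ge1.2$, Eq.~(\ref{crude}) gives $x_0\ge1.137$. Then $a_{-1}\xi^2=1+0.3x_{-2}-x_0\le0.292$. As $a_{-1}>1.31$, we get $\xi<0.48$, and Eq.~(\ref{A}) gives
\[
1.4x_0^2\ge t+0.856\ge1.4(t-0.063)^2 .
\]
So $x_0\ge t-0.063$ in this case too.

Write $[u]_+=\max(u,0)$ and define
\[
t_2=\left[1.4t^2-0.3t-0.9811\right]_+,\qquad t_3=\left[1.4t_2^2+0.3t-1\right]_+ .
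\]
Equation~(\ref{rec}) gives $x_2\ge-t_2$. If $x_2<0$, it also gives $x_3\ge-t_3$. Both $t_2$ and $t_3$ are nondecreasing convex functions of $t\ge0.95$. Evaluating at $t=1.293$, we find $t_2\le0.9716$ and $t_3\le0.7096$. Hence, if $x_2$ and $x_3$ are both negative,
\[
x_4\ge1-1.4\cdot0.7096^2-0.3\cdot0.9716>0.003 .
\]

The run therefore has length $\ell\le3$, and $x_1+\dots+x_\ell\ge-N(t)$, where $N(t)=t+t_2+t_3$. This function is convex, and
\begin{equation}\label{N}
N(0.95)=0.95,\qquad N(1.2)<1.875,\qquad N(1.293)<2.975 .
\end{equation}
It remains to prove Eq.~(\ref{sum}).

\emph{Step 4: the case $0.95\le t\le1.2$.} By Eq.~(\ref{crude}), $a_{-1}\ge0.757$. We substitute
\begin{equation}\label{back}
x_{-2}=\tfrac{10}{3}\left(x_0-1+a_{-1}\xi^2\right)
\end{equation}
and use Eq.~(\ref{low}) to get
\[
x_{-2}+x_{-1}+x_0\ge\frac{13d-10}{3}-1.395\,\xi+2.46\,\xi^2\ge\frac{13d-10}{3}-0.198 .
\]
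The last expression is concave in $t$. It exceeds $1.58$ at $t=0.95$ and $1.9$ at $t=1.2$. By Eq.~(\ref{N}), it exceeds the convex function $N(t)+0.02$ at both ends of the interval, and hence throughout. This proves Eq.~(\ref{sum}) with $j=2$.

\emph{Step 5: the case $1.2\le t\le1.293$.} By Eq.~(\ref{deep}),
\[
\lambda a_{-1}>1.276,\qquad \frac{1.4\,a_{-2}}{\alpha}>1.389,\qquad a_{-3},\,a_{-5}>1.29 .
\]
Multiplying Eq.~(\ref{back}) by $\lambda$ and using Eq.~(\ref{low}), we obtain
\begin{equation}\label{rho}
\lambda x_{-2}\ge\rho:=\tfrac{10}{3}(d-1)-0.285\,\xi+4.2\,\xi^2\ge0.84 .
\end{equation}
In particular, $x_{-2}\ge\rho$ and $a_{-2}x_{-2}^2\ge1.389\rho^2$. One more step back gives
\[
x_{-3}=\tfrac{10}{3}\left(x_{-1}-1+a_{-2}x_{-2}^2\right)\ge-\tfrac{10}{3}(1+\xi)+4.63\,\rho^2 .
\]
Since $4.63\rho^2\ge8.7\rho-4.087$ for every $\rho$, adding these bounds yields
\begin{align}
x_{-3}+x_{-2}+x_{-1}+x_0&\ge\frac{100d-107}{3}-4.087-7.19\,\xi+40.7\,\xi^2\nonumber\\
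&\ge\frac{100d-107}{3}-4.405 .\label{S4}
\end{align}

We now show that $w=x_{-4}$ is at least $0.42$. Equation~(\ref{rec}), together with $x_{-2}\ge0.84$ and $x_{-6}\le1.43$, gives
\begin{align}
0.3\,w&\ge1.29\,x_{-3}^2-0.16,\label{w1}\\
x_{-3}&\ge1-1.4\,w^2-0.3\sqrt{\frac{1.43-w}{1.29}} .\label{w2}
\end{align}
Suppose that $w<0.42$. By Eq.~(\ref{w1}), $w\ge-0.54$, so the square root is at most $1.24$. Equation~(\ref{w2}) then gives $x_{-3}\ge0.219$, and Eq.~(\ref{w1}) improves to $w\ge-0.33$. There are two possibilities.
\begin{itemize}
\item If $|w|\le0.33$, then $x_{-3}\ge1-1.4\cdot0.33^2-0.3\cdot1.24>0.475$.
\item If $0.33<w<0.42$, then $x_{-3}\ge1-1.4\cdot0.42^2-0.3\cdot0.924>0.475$.
\end{itemize}
In both cases Eq.~(\ref{w1}) gives $w>0.43$, a contradiction.

Adding $x_{-4}\ge0.42$ to Eq.~(\ref{S4}), we arrive at
\[
x_{-4}+\dots+x_0\ge\frac{100d-107}{3}-3.985 .
\]
The right side is concave in $t$. It exceeds $2.13$ at $t=1.2$ and $3$ at $t=1.293$. By Eq.~(\ref{N}) and convexity, it exceeds $N(t)+0.02$ on the whole interval. This proves Eq.~(\ref{sum}) with $j=4$.
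\end{proof}

\begin{lemma}\label{drift}
Let $m$ be regular and let $z_{n+1}=z_n+x_n$. Then $x_n\ge-1.3$ for all $n\ge m-1$, and no four consecutive terms after $x_m$ are negative. Moreover,
\begin{equation}\label{z}
z_n\ge\min_{m-4\le i\le m+1}z_i+\frac{n-m-1}{450}\qquad(n\ge m-4).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{run}, the first time after a regular time at which $x_n\ge0$ is again regular. The first two claims follow by induction.

Let $n\ge m+1$. We show that some block of at most nine consecutive terms, ending at $x_n$ and starting at an index $\ge m-4$, has sum at least $0.02$.
\begin{itemize}
\item If $x_n\ge0.02$, the single term $x_n$ suffices.
\item If $x_n<0$, we take the block in Eq.~(\ref{sum}) and delete the negative terms that come after $x_n$. At most eight terms remain.
\item If $0\le x_n<0.02$, then $x_{n-1}\notin[0,0.02)$, since otherwise $x_n\ge1-1.4\cdot0.02^2-0.39>0.6$. We append $x_n$ to the block that one of the previous cases gives for $x_{n-1}$.
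\end{itemize}
Thus $z_{n+1}\ge z_{n+1-i}+9/450$ for some $1\le i\le9$ with $n+1-i\ge m-4$. Equation~(\ref{z}) is clear for $n\le m+1$, and it follows for larger $n$ by induction.
\end{proof}

\subsection{Convergence to the attractor}

\begin{proof}[Proof of Theorem~\ref{thm}]
Part (a) follows from Lemmas~\ref{entry} and~\ref{drift} and from (M2).

To prove (b), we note that the edges of $Q$ are, to five decimal places,
\begin{align*}
&\text{top: }y=0.27596-0.10830\,x,&&\text{right: }x=1.28346+0.27473\,y,\\
&\text{bottom: }y=-0.33445+0.15618\,x,&&\text{left: }x=-1.20674-0.29348\,y .
\end{align*}
The sequence $(x_n,y_n)$ is bounded, so it is enough to show that each accumulation point $P$ belongs to $\mathcal C$. A diagonal argument gives times $n_k\to\infty$ such that $X_i=\lim_kx_{n_k+i}$ exists for all $i\in\mathbb Z$ and $P=(X_0,0.3X_{-1})$. The points $P_i=(X_i,0.3X_{i-1})$ form a full orbit of $\mathcal H$. By Lemma~\ref{drift}, we have $-1.3\le X_i\le1.43$, and at least one of any four consecutive $X_i$ is nonnegative.

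Choose $i$ with $X_{i-1}\ge0$ and write $P_i=(x,y)$, so that $y\ge0$. We apply the lemmas to $(X_i)$, with constant parameter $1.4$.
\begin{itemize}
\item Lemma~\ref{upper} at time $i$ gives $x\le1.273$.
\item At time $i+1$, the left side of Eq.~(\ref{G}) equals $1+y+0.107x$, so $y\le0.273-0.107x$.
\item The time $i-1$ is regular, so Lemma~\ref{run} gives $x\ge-1.293$ and $y\ge0.3(-x-0.063)$. Both bounds are trivial if $x\ge0$.
\end{itemize}
These inequalities define the pentagon with vertices
\[
(-0.063,0),\quad(1.273,0),\quad(1.273,0.136789),\quad(-1.293,0.411351),\quad(-1.293,0.369).
\]
All five vertices lie in $Q$, and so $P_i\in Q$. This happens for arbitrarily negative $i$. Since the sets $\mathcal H^n(Q)$ are nested, $P\in\mathcal C$.

For (c), choose $a_*\in[1,1.4)$ such that $\mathcal H(a,0.3,1)$ maps $Q$ into itself for all $a\in[a_*,1.4]$. Let $(x_0,y_0)\in Q$ and $M(z_0-20)\ge a_*$. Since $|x|\le1.33$ in $Q$, the orbit stays in $Q$ and satisfies $z_n\ge z_0-20$ for $n\le15$. Also, $x_n\le10/7$ for all $n$ by Eq.~(\ref{contr}).

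Suppose that $x_6,\dots,x_{14}$ are all negative. The left edge of $Q$ gives $|x_7|\le1.207-0.088|x_6|$, and so
\[
x_8\ge1-1.4\left(1.207-0.088|x_6|\right)^2-0.3|x_6|\ge-1.07,
\]
where we have used concavity and $|x_6|\le1.33$. In the same way, $x_9\ge-1.07$. Equation~(\ref{rec}) then gives $x_{10},x_{11}\ge-0.93$, next $x_{12},x_{13}\ge-0.49$, and finally $x_{14}>0$. This is a contradiction.

Hence $x_m\ge0$ for some $6\le m\le14$. This time is regular, because $x_{m-1}^2\le a_{m-1}x_{m-1}^2\le1.43$. By Eq.~(\ref{z}), $z_n\ge z_0-20$ for all $n$, and the orbit stays in $Q$ forever.

Given $\varepsilon$, choose $L$ such that $\mathcal H^L(Q)$ is within $\varepsilon/2$ of $\mathcal C$. If $Z$ is large, all the $a_n$ are so close to $1.4$ that any $L$ consecutive iterations in $Q$ differ from $\mathcal H^L$ by less than $\varepsilon/2$. This proves the claim for $n\ge L$. For $n<L$ it follows by continuity, with $\delta$ small and $Z$ large, because $\mathcal C$ is invariant and lies in the interior of $Q$.
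\end{proof}

The last argument also applies when $a_n\equiv1.4$. It shows that every orbit of $\mathcal H$ in $Q$ has a lower time average of $x$ of at least $1/450$. The positivity of this average, which Ref.~\cite{Nieto25} takes from the bifurcation diagram, thus holds for every orbit of the attractor.

\subsection{Other choices and the size of the transient}

Reference~\cite{Nieto25} also considers the maps $\mathcal H_b$ and $\mathcal H_c$, in which the memristor replaces $b$ or $c$. It further suggests that a parameter drift would have a similar effect. None of these alternatives gives global attraction.

\begin{proposition}\label{sharp}
In each of the following cases, with $z_0=0$ where applicable, there is a nonempty open set of points $(x_0,y_0)$ for which $|x_n|\to\infty$.
\begin{itemize}
\item[(i)] The map (\ref{mem}) with the sigmoid (\ref{sig}), for any $a_u\ne0$ and any $\tau>0$.
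\item[(ii)] The map $\mathcal H$ with $b$ or $c$ replaced by any bounded memristive function.
\item[(iii)] The map $\mathcal H$ with $a$ replaced by any prescribed sequence $a_n\to1.4$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) There are $\kappa,Z>0$ such that $|M(z)|\ge\kappa$ for $|z|\ge Z$. Put $R=\max(1,2Z,5/\kappa)$ and
\[
U=\{(x,y,z):\ |x|>R,\ |y|<|x|,\ Z<|z|<|x|/2\}.
\]
The image $(x',y',z')$ of a point of $U$ satisfies $|x'|\ge\kappa x^2-1-|x|>3|x|$ and $|x|/2<|z'|<3|x|/2$. So $U$ is forward invariant, and its orbits diverge. If $z_0=0$, $|x_0|>Z$ and $|y_0|$ is large enough, the first iterate lies in $U$.

(ii) Let $B\ge1$ bound the memristive function. If $|y|<B|x|$ and $|x|$ is large, then $|x'|\ge1.4x^2-1-B^2|x|>2|x|$ and $|y'|<B|x'|$. The same conditions therefore hold at every later iteration.

(iii) Once $a_n\ge1$ for all later times, the region $|x|>5$, $|y|<|x|$ is forward invariant and its orbits diverge. Each earlier iteration is a homeomorphism of the plane, so this region has a nonempty open preimage at time zero.
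\end{proof}

With $a_u=0$ and $z_0=0$, an orbit may be squared several times before the memristor switches off. It can then travel very far, and a simulation that discards orbits beyond a fixed threshold would count it as divergent. This may explain why the special role of $a_u=0$ was not reported in Ref.~\cite{Nieto25}. The large excursions can be avoided by starting with a negative charge or, equivalently, by shifting the sigmoid.

\begin{proposition}\label{soft}
Let $a_u=0$, $\tau=100$, $z_0\le-1100$ and $(x_0,y_0)\in\Omega$. Then $|x_n|\le51$ for all $n\ge0$, and $-1.3\le x_n\le1.43$ for all $n\ge18$.
\end{proposition}

\begin{proof}
We have $x_0\le10$ and $x_1\le51$. By Eq.~(\ref{contr}), $x_n\le51$ and $x_n\le10/7+50\cdot0.3^{\lfloor n/2\rfloor}$ for all $n\ge0$. Hence $x_n\le1.43$ for $n\ge18$, and $z_n\le z_0+179$ for $n\le25$.

For $n\le25$, therefore, $|x_n|\le51$ implies $a_nx_n^2\le1.4\,e^{-9.21}\cdot51^2<0.4$, so that $x_{n+1}\ge0.6+0.3x_{n-1}$. By induction,
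\[
x_n\ge\tfrac67-51\cdot0.3^{\lfloor n/2\rfloor}\qquad(0\le n\le26).
\]
In particular, $x_n>0$ for $8\le n\le26$. The time $24$ is regular, and Lemma~\ref{drift} completes the proof.
\end{proof}

\section{Conclusions and discussion}\label{sec4}

We have proved that a single ideal memristor makes the Hénon attractor globally attracting and asymptotically stable, while the original map is recovered in the limit. The design rule differs from that of Ref.~\cite{Nieto25}. There, the linear map is placed at the initial state of the memristor. Here it is placed at the state towards which escaping orbits drive the memristor. Among the sigmoids (\ref{sig}) with $\tau\ge100$, global attraction holds if and only if $a_u=0$.

Because the theorem covers every initial charge, the protection is permanent. After a perturbation of any size, applied at any time, the system resets itself and returns to the attractor. Proposition~\ref{sharp} shows that a prescribed drift cannot do this, so the feedback supplied by the memristor is essential.

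The result has some limits. The condition $\tau\ge100$ and the constant $1/450$ are sufficient, and we do not claim that they are optimal. Outside the setting of Proposition~\ref{soft}, the excursions and the recovery times can be very large, and the model assumes an unbounded charge. The estimates are specific to $b=0.3$ and $a\le1.4$. Finally, the theorem concerns convergence to the set $\mathcal C$. It does not address whether typical orbits on that set are truly chaotic, which is a question about the Hénon map itself \cite{Galias15}.

\section*{Data availability statement}
This work is analytical, and no data were generated.

\end{document}
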